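\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\tmld}{\mathcal{T}_{m,l+1}^{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm{def}}

\begin{document}
\title{The Threshold in the Spectral Tur\'an Problem for a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree on $m$ vertices whose smaller partite set has $l+1\ge2$ vertices and minimum degree $\delta$. The general results on the largest spectral radius $\spex(n,T)$ of a $T$-free graph on $n$ vertices require $n$ to be very large, the explicit bound being $m^{O(l)}$. We show that the problem has a phase transition at $n_T=m(m-\delta)/l$. For $m\le n\le(1-\eps)n_T-O_\eps(m)$ we prove that $\spex(n,T)=m-2$ exactly. For $n\ge(1+\eps)n_T+O_\eps(m)$ we prove that no $T$-free graph has larger spectral radius than the join of $K_l$ with a $(\delta-1)$-regular graph. For $\delta\ge2$ this determines $\spex(n,T)$ to within $1$. The threshold has the right order for every tree, and is asymptotically exact when $l=o(m)$. We also show that the extremal graphs contain $K_{l,n-l}$ from $n=O(n_T)$ on if $\delta\ge2$, and that the worst threshold for this property among trees on $m$ vertices is $\Theta(m^3)$.
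\end{abstract}

\section{Introduction}

Erd\H{o}s and S\'os conjectured that average degree greater than $m-2$ forces every tree on $m$ vertices. This was proved in 2026 (see \cite{RS} for a short proof and the history). For edges, therefore, disjoint copies of $K_{m-1}$ are essentially extremal for all trees and all orders $n$.

Nikiforov \cite{N} proposed the study of $\spex(n,F)$, the largest adjacency spectral radius $\lambda(G)$ of an $F$-free graph $G$ on $n$ vertices, and of the set $\SPEX(n,F)$ of graphs attaining it. Here the answer depends on the tree. It also depends on the size of $n$ relative to the tree, and this dependence is our subject.

\subsection{Spectral extremal problems for trees and the order of the host graph}

Let $S_{n,k}=K_k\vee\overline K_{n-k}$. Confirming a conjecture from \cite{N}, Cioab\u a, Desai and Tait \cite{CDT} proved that for large $n$ every graph $G\ne S_{n,k}$ with $\lambda(G)\ge\lambda(S_{n,k})$ contains all trees on $2k+2$ vertices, with an analogous result for odd orders. They asked for $\spex(n,T)$ for individual trees.

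Two constructions compete in this problem. One is $K_{m-1}$ with isolated vertices, which has spectral radius $m-2$. The other has a few vertices adjacent to all others, and its spectral radius grows like $\sqrt n$. The existing theory treats the range in which the second construction is far ahead. To understand $\spex(n,T)$ as a function of $n$, one needs to know when the second construction takes over, and whether some third construction beats both along the way.

\subsection{The parameters and the problem}

Following Desai, Kaul and Kudarzi \cite{DKK}, write $T\in\tmld$ if $T$ is a tree on $m$ vertices with partite sets $A,B$, where $l+1=|A|\le|B|$ and $\delta$ is the least degree of a vertex of $A$. Stars are trivial, so we always assume $l\ge1$ and $n\ge m$. Put
\[
\kappa=\frac{m-\delta}{l},\qquad n_T=\kappa m=\frac{m(m-\delta)}{l}.
\]
Since $(l+1)\delta\le m-1$, we have $\delta<\kappa$ and $\delta<m/2$. Let $f(d,n)$ be the larger root of
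\[
(x-l+1)(x-d)=l(n-l).
\]
This is the spectral radius of the join of $K_l$ with a $d$-regular graph on $n-l$ vertices.

The graph $K_{l,n-l}$ is $T$-free. By \cite[Theorem 6(ii)]{DKK}, so is $K_l\vee H$ whenever $\Delta(H)\le\delta-1$ and at most one vertex of $H$ has degree $\delta-1$. Consequently, for all $n\ge m$,
\begin{equation}\label{eq:lower}
\spex(n,T)\ge\max\bigl\{m-2,\sqrt{l(n-l)}\bigr\},\qquad
\spex(n,T)\ge f(\delta-2,n)\ \text{ if }\delta\ge2 .
\end{equation}
In particular, for every $\delta\ge1$ the number $\lambda=\spex(n,T)$ satisfies
\begin{equation}\label{eq:lower2}
\lambda(\lambda-\delta+2)\ge l(n-l).
\end{equation}

\noindent\textbf{Related Work.} Fang, Lin, Shu and Zhang \cite{FLSZ} and, independently, the authors of \cite{DKK} proved that for sufficiently large $n$ every graph in $\SPEX(n,T)$ contains $K_{l,n-l}$, and that $\spex(n,T)\le f(\delta-1,n)$. The threshold obtained in \cite{DKK} is $m^{O(l)}$. A general theorem of this kind, again for sufficiently large $n$, is in \cite{BDT}. For the matrices $A_\alpha$ with $0<\alpha<1$, a polynomial threshold in the spectral Erd\H{o}s--S\'os theorem is known \cite{CLLYZ}, but it diverges in the adjacency case $\alpha\to0$. For even cycles $C_{2k+2}$, Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} recently reduced the threshold from $k^{O(k)}$ to $O(k)$. For a tree, as we shall see, the threshold can be linear, quadratic or cubic in its order.

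\subsection{Statement and discussion of the results}

Our main theorem treats both sides of $n_T$.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is $C$ such that the following hold for all $T\in\tmld$ and $n\ge m$.
\begin{enumerate}[(i)]
\item If $n\le(1-\eps)n_T-Cm$, then $\spex(n,T)=m-2$, and every graph in $\SPEX(n,T)$ has an $(m-2)$-regular component.
\item If $n\ge(1+\eps)n_T+Cm$, then $\spex(n,T)\le f(\delta-1,n)$. This value can be attained only by the join of $K_l$ with a $(\delta-1)$-regular graph.
\end{enumerate}
\end{thm}

The constant $C$ does not depend on $T$. The location $n_T$ cannot be moved. By \eqref{eq:lower2}, the conclusion of (i) fails for $n>n_T+l$. The conclusion of (ii) fails for $n\le n_T-3m$, where $f(\delta-1,n)<m-2$.

In the range of (ii) we obtain
\[
f(\delta-2,n)\le\spex(n,T)\le f(\delta-1,n)\qquad\text{if }\delta\ge2 .
\]
If $\delta=1$ and $T$ has a matching covering $A$, then $S_{n,l}$ is $T$-free, so $\SPEX(n,T)=\{S_{n,l}\}$ in this range. We also get a formula valid for all trees and all orders.

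\begin{cor}\label{cor:formula}
For every $\eps\in(0,1)$ there is $C$ such that, for all $T\in\tmld$ and $n\ge m$,
\[
\Bigl|\spex(n,T)-\max\Bigl\{m,\tfrac12\bigl(\delta+\sqrt{\delta^2+4ln}\bigr)\Bigr\}\Bigr|\le\eps m+Cl .
\]
\end{cor}

Our second theorem gives the structure of the extremal graphs.

\begin{thm}\label{thm:structure}
For every $\eps\in(0,1)$ there is $C$ with the following property. Let $T\in\tmld$, and suppose that
\[
n\ge(1+\eps)n_T+
\begin{cases}C(m+\delta^2/l)&\text{if }\delta\ge2,\\ C(m+l^3)&\text{if }\delta=1.\end{cases}
\]
Then every graph in $\SPEX(n,T)$ has the form $H_1\vee H_2$ with $|V(H_1)|=l$ and $\Delta(H_2)\le\delta-1$.
\end{thm}

For $\delta\ge2$ this threshold is always $O(n_T)$. It is $(1+o(1))n_T$ if $l$ and $\delta$ are $o(m)$, which is best possible by Theorem~\ref{thm:main}(i). For $\delta=1$ the cubic term is needed.

\begin{prop}\label{prop:cubic}
For all $l\ge3$ and $m\ge2l+2$ there is $T\in\mathcal T^1_{m,l+1}$ such that no graph in $\SPEX(n,T)$ contains $K_{l,n-l}$ when $m\le n\le(l-2)^3$.
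\end{prop}

Thus the least order beyond which the structure theorem of \cite{DKK,FLSZ} holds for all $m$-vertex trees other than the star is $\Theta(m^3)$.

We do not determine $\spex(n,T)$ exactly in the window between the two parts of Theorem~\ref{thm:main}. When $l$ is proportional to $m$, we locate the transition only up to a constant factor. We expect that the window contains no new behaviour.

\begin{conj}
For all $T\in\tmld$ and $n\ge m$ we have $\spex(n,T)\le\max\{m-2,f(\delta-1,n)\}$.
\end{conj}

The proofs in \cite{DKK,FLSZ} find a copy of $K_{l+1,m}$ by applying the pigeonhole principle to $l$-sets of vertices, which needs exponentially large $n$. We use a trade-off instead. Roughly, if a vertex has only $l-t$ neighbours of very large degree, then its other neighbours have degree at most $\delta+\kappa t$, apart from few exceptions. This is proved in Section~\ref{sec:embed}. Section~\ref{sec:structure} converts it into a stability inequality for the spectral radius. The results above are deduced in Section~\ref{sec:proofs}.

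\subsection{Terminology and notation}

Throughout, $T\in\tmld$ and $G=(V,E)$ is a $T$-free graph on $n$ vertices. Fix $r\in A$ of degree $\delta$. A vertex of $B$ is \emph{pendant} if it is a leaf and \emph{inner} otherwise. As $\sum_{b\in B}(d_T(b)-1)=l$, there are at most $l$ inner vertices. Deleting the pendant vertices leaves the \emph{skeleton} of $T$, a tree with at most $2l+1$ vertices.

We write $d_U(v)=|N(v)\cap U|$, and $e(U,W)=\sum_{u\in U}d_W(u)$ even when $U$ and $W$ intersect. The sets of edges inside $U$ and between disjoint sets $U,W$ are $E(U)$ and $E(U,W)$. For a vector $x\ge0$ and an edge set $F$, put
\[
x(U)=\sum_{u\in U}x_u,\qquad \|x_U\|^2=\sum_{u\in U}x_u^2,\qquad q(F)=2\sum_{uv\in F}x_ux_v .
\]
If $H$ is a graph and $g\ge d_H$ is a positive function on its vertices, then $2x_ux_v\le\frac{g(u)}{g(v)}x_v^2+\frac{g(v)}{g(u)}x_u^2$ gives
\begin{equation}\label{eq:ratio}
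q(E(H))\le\sum_vc_vx_v^2,\qquad\text{where } c_v=\sum_{u\in N_H(v)}\frac{g(u)}{g(v)}\le\max_{u\in N_H(v)}g(u).
\end{equation}
An empty maximum is $0$. This is a form of the classical bound on $\lambda$ by average neighbour degrees \cite{FMS}.

\emph{Peeling} means repeatedly deleting vertices of small degree. It shows that a bipartite graph with sides $U,W$ has one of the following: a nonempty subgraph with degrees greater than $p$ in $U$ and greater than $p'$ in $W$, or an orientation with out-degrees at most $p$ in $U$ and at most $p'$ in $W$.

We prove the theorems by considering sequences of counterexamples. Asymptotic notation refers to such a sequence, and assertions are made for its sufficiently late terms.

\section{Tree embedding results}\label{sec:embed}

\subsection{Vertices of large degree}

\begin{lem}\label{lem:orient}
Let $L$ be a set of vertices of degree at least $m-1$. Then $|E(L)|\le2l|L|$, and $E(L,V\setminus L)$ has an orientation with out-degrees at most $l$. Hence $\sum_{w\in L}d(w)\le5l|L|+ln$.
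\end{lem}

\begin{proof}
Otherwise peeling gives a subgraph of $G[L]$ of minimum degree greater than $2l$, or a bipartite subgraph between $L$ and $V\setminus L$ of minimum degree greater than $l$. In either one we embed the skeleton greedily with $A$ inside $L$. The pendant vertices can then be added greedily.
\end{proof}

\subsection{Levels}\label{sec:levels}

Fix a partition $V=X\cup Y$ and a number $\Lambda\ge m$. For $0\le t\le l$, let $(X_t,Y_t)$ be the largest pair of sets $X_t\subseteq X$, $Y_t\subseteq Y$ such that
\[
d_{X_t}(v)\ge l-t\quad(v\in Y_t),\qquad d_{Y_t}(w)\ge\Lambda\quad(w\in X_t).
\]
A largest pair exists because these conditions are preserved by unions. The pairs increase with $t$, and $Y_l=Y$. Put $Y_t=Y$ for $t>l$. The \emph{level} $k(v)$ of $v\in Y$ is the least $t$ with $v\in Y_t$. Thus $d_X(v)\ge l-k(v)$. Let $M$ be the number of non-adjacent pairs in $X\times Y$.

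\begin{lem}\label{lem:core}
\begin{enumerate}[(a)]
\item One can declare some edges of $E(X,Y)$ \emph{exceptional}, fewer than $\Lambda$ at each vertex of $X$, so that every $v\in Y$ lies in at most $l-k(v)$ other edges of $E(X,Y)$.
\item If $\Lambda=o(|Y|)$, then $\sum_{v\in Y}\bigl(d_X(v)-l+k(v)\bigr)=o(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Delete the vertices of the bipartite graph between $X$ and $Y$ one by one. If possible, delete a vertex of $X$ of current degree less than $\Lambda$. Otherwise delete a vertex of $Y$ of least current degree, say $j$. In the latter case $j\le l$, or else $T$ embeds greedily. Moreover, every $v\in Y$ present just before this deletion has $l-k(v)\ge j$. Call an edge exceptional if its end in $X$ is deleted first. This proves (a).

For (b), stop when $p=\lceil\sqrt{\Lambda|Y|}\,\rceil$ vertices of $Y$ remain. Each vertex of $X$ deleted so far has at least $p-\Lambda$ non-neighbours in $Y$. So these vertices lie in at most $\Lambda M/(p-\Lambda)=o(M)$ exceptional edges, and the deleted vertices of $Y$ contribute $o(M)$ to the sum. Let $j^*$ be the largest degree that any deleted vertex of $Y$ had at its deletion. Then $(|Y|-p)(|X|-j^*)\le M+o(M)$. The remaining vertices contribute at most $p(|X|-j^*)=o(M)$.
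\end{proof}

Part (a) of the next lemma is essentially the observation behind \cite[Theorem 6(i)]{DKK}.

\begin{lem}\label{lem:zero}
Let $u\in Y$.
\begin{enumerate}[(a)]
\item We have $d_{Y_0}(u)\le\delta-1$.
\item If $t\ge1$ and $d_{Y_t}(u)\ge\delta$, then $d_{Y_0}(u)<t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (b) with $t=\delta$. Suppose that (b) fails. Among the $\delta$ components of $T-r$, call \emph{big} the $\min\{t,\delta\}$ that contain the most vertices of $A$. The others together contain at most $\max\{l-t,0\}$ vertices of $A$. Map $r$ to $u$ and its neighbours into $N(u)\cap Y_t$, using $Y_0$ for the big components. Complete the other components greedily in $X_t\cup Y_t$, and then the big ones in $X_0\cup Y_0$, always mapping vertices of $A$ into $X$. This embeds $T$.
\end{proof}

The following lemma is the trade-off described in the introduction. It is essential that the bound is proportional to $t$ and not to $l$.

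\begin{lem}\label{lem:level}
For $0<\gamma\le1/10$ and $K\in\mathbb N$ there are $K_0=K_0(\gamma)$ and $K_1=K_1(\gamma,K)$ with the following property. Suppose that $\Lambda\ge K_1l$, $1\le t\le l$ and $|X|\le l+Kt$. Let $W\subseteq Y_t$, and let every vertex of $U\subseteq Y$ have at least $\max\{\delta+(1+\gamma)\kappa t,\,K_1\}$ neighbours in $Y_{Kt}$. Then
\[
e(U,W)\le K_0t|W|+K_1t|U| .
\]
\end{lem}

\begin{proof}
Let $\zeta=\gamma/20$ and $K_0=4/\zeta^2$, and let $K_1$ be large. Assuming that the inequality fails, we embed $T$ with $t+1$ vertices of $A$ in $U$ and the other $l-t$ in $X_t$.

\emph{Step 1: separating the roles.} Colour the vertices of $Y$ independently, using each of the colours $1,2,3$ with probability $\zeta$ and colour $4$ otherwise. Let $W'$ consist of the vertices of $W$ of colour $2$. Let $U'$ consist of the vertices of $U$ of colour $1$ for which at least a $(1-8\zeta)$-fraction of the neighbours in $Y_{Kt}$ have colour $4$. Since $\delta<\kappa$, each vertex of $U'$ has at least $\delta+(1+\zeta)\kappa t$ such neighbours.

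Condition on a given adjacent pair $(u,v)\in U\times W$ receiving the colours $(1,2)$. The expected fraction of $N(u)\cap Y_{Kt}$ not of colour $4$ is then at most $4\zeta$, so $u\in U'$ with probability at least $1/2$. Hence $\mathbb E\,e(U',W')\ge\zeta^2e(U,W)/2$. By Chernoff's inequality, the probability that some vertex of $X_t$ has fewer than $l$ neighbours of colour $3$ in $Y_t$ is at most $(K+1)l\,e^{-\zeta K_1l/8}\le\zeta^2/4$. We may therefore fix a colouring with no such vertex and with
\begin{equation}\label{eq:dense}
e(U',W')\ge\tfrac14\zeta^2e(U,W)>t|W'|+\tfrac14\zeta^2K_1t|U'| .
\end{equation}

\emph{Step 2: preparing the tree.} If $7Kt\le\zeta l/2$ (Case 1), put $s=7Kt$. Otherwise (Case 2), put $s=\min\{\lfloor\zeta l/2\rfloor,l-t\}$. Root $T$ at $r$ and list $A$ by distance from $r$. Let $A_2$ consist of the last $s$ vertices, and put $A_1=A\setminus A_2$. Let $P$ consist of $r$ and $t$ vertices of least degree in $A_1\setminus\{r\}$. Then
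\begin{equation}\label{eq:light}
\sum_{a\in P}d_T(a)\le\delta+\frac{t\kappa l}{l-s}\le\delta+(1+\zeta)\kappa t .
\end{equation}
In Case 1, call a vertex of $B$ \emph{special} if it has a child in $P\cup A_2$; there are at most $8Kt$ of these. In Case 2, call all inner vertices special.

\emph{Step 3: preparing the graph.} We shrink $U'$ and $W'$, keeping them nonempty, and find $X'\subseteq X_t$ such that:
\begin{enumerate}[(P1)]
\item every vertex of $W'$ has more than $t$ neighbours in $U'$ and at least $l-s-t$ in $X'$;
\item every vertex of $U'\cup X'$ has at least as many neighbours in $W'$ as there are special vertices;
\item in Case 1, every vertex of $Y_{Kt}$ has at least $l-s$ neighbours in $X'$.
\end{enumerate}

In Case 1, use \eqref{eq:dense} to peel until the degrees exceed $t$ in $W'$ and $16Kt$ in $U'$. Let $X'$ consist of the vertices of $X_t$ adjacent to at least half of $W'$. Each vertex of $W'$ has at least $l-t\ge|X|-2Kt$ neighbours in $X_t$. Thus $|X\setminus X_t|\le2Kt$ and $|X_t\setminus X'|\le4Kt$, and (P1)--(P3) follow.

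In Case 2, start with $X'=X_t$ and apply three rules for as long as possible.
\begin{itemize}
\item Delete a vertex of $U'\cup X'$ that has fewer than $l$ neighbours in $W'$.
\item Delete a vertex of $W'$ that has at most $t$ neighbours in $U'$.
\item Delete a vertex of $W'$ that has lost more than $\zeta l/2$ neighbours in $X'$.
\end{itemize}
The last rule is used at most $2|X|/\zeta\le2(K+1)l/\zeta$ times. So at most $t|W'|+(l+2(K+1)l/\zeta)|U'|$ edges between the original sets $U'$ and $W'$ are lost. As $l<14Kt/\zeta$ and $K_1$ is large, some edge survives by \eqref{eq:dense}. Properties (P1) and (P2) hold at the end.

\emph{Step 4: the embedding.} Working downwards from $r$, embed the vertices of $A_1$ and their children as follows.
\begin{itemize}
\item Vertices of $P$ go to $U'$, and the other $l-s-t$ vertices of $A_1$ go to $X'$. This is possible by (P1) and (P3).
\item Special children go to $W'$, by (P2).
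\item The other children of vertices of $P$ go to vertices of colour $4$ in $Y_{Kt}$, by \eqref{eq:light}.
\item The remaining inner children go to vertices of colour $3$ in $Y_t$.
\end{itemize}
The target sets are pairwise disjoint, so these choices do not interfere. What remains are the pendant children of $A_1\setminus P$, the vertices of $A_2$, and their children. All their parents embedded so far lie in $X_t\cup Y_t$. We finish greedily in $X_t\cup Y_t$, which is possible because $\Lambda\ge m$ and only $l-t$ vertices of $X_t$ are used in total.
\end{proof}

\subsection{Nearly regular subgraphs}\label{sec:regular}

This subsection is used only for Theorem~\ref{thm:main}(i). Assume $l=o(m)$. Let $L$ be the set of all vertices of degree at least $m-1$, and let $S=V\setminus L$. For $v\in S$ put
\[
\df(v)=m-2-d_S(v)\ge d_L(v).
\]
For an integer $D\ge0$, let $Z_D$ be the largest subset of $\{v\in S:\df(v)\le D\}$ in which every vertex has at least $m/10$ neighbours. Let $\varphi(v)$ be the minimum of $m/100$ and all $D$ with $v\in Z_D$. Put $Z=\{v\in S:\varphi(v)<m/100\}$. Every vertex of $Z$ has at least $m/10$ neighbours in $Z$ and at least $0.99m-2$ in $S$. Also $d_L(v)\le100\varphi(v)$ for all $v\in S$. Implied constants in this subsection are absolute.

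\begin{lem}\label{lem:save}
Let $1\le D\le m/50$, and let $S_D$ be the set of vertices of $S$ with more than $2l$ neighbours in $Z_D$. Then $E(L,S_D)$ has an orientation with out-degrees at most $l$ in $L$ and at most $16Dl/m$ in $S_D$.
\end{lem}

\begin{proof}
Otherwise there is a nonempty subgraph with degrees greater than $l$ in $L$ and at least $j=\lfloor16Dl/m\rfloor+1$ in $S_D$. Note that $j\le2l$. A closed walk traversing every edge of the skeleton twice visits $A$ at most $2l$ times. Cut it into at most $4l/j$ stretches with at most $j$ visits each. There are at least $m/2$ pendant vertices. So the set $A^*\subseteq A$ visited by some stretch has at least $jm/(8l)\ge D+1$ pendant neighbours.

The set $A^*$ and its inner neighbours form a subtree. Embed it greedily in the above subgraph, with $A^*$ in $L$, and embed the rest of the skeleton in $Z_D$. Next add the pendant neighbours of $A\setminus A^*$. This is possible because the resulting tree has at most $m-D-1$ vertices, while vertices of $Z_D$ have degree at least $m-D-2$. Finally add the pendant neighbours of $A^*$. This embeds $T$.
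\end{proof}

\begin{lem}\label{lem:spread}
Let $w\in L$, $R\subseteq N(w)\cap Z$ and $p\in\{l,m\}$. Suppose that each $v\in R$ has a set $N_v\subseteq N(v)\cap Z$ with $|N_v|\ge m/20$, and that no vertex lies in more than $p$ of these sets. Then $|R|<20000p$.
\end{lem}

\begin{proof}
Otherwise we may assume $|R|=20000p$. Suppose first that some $a\in A$ has at least $m/50$ pendant neighbours. Map $a$ to $w$ and the rest of the skeleton into $Z$. Add the pendant vertices not adjacent to $a$, using $0.99m-2\ge0.98m$, and then those adjacent to $a$. This embeds $T$, so there is no such $a$.

Choose $c\in V(T)$ so that all components of $T-c$ have at most $m/2$ vertices, and map $c$ to $w$. Its pendant neighbours can be added at the end. We embed the other components, of which there are at most $l+1$, in $S$ one at a time.

At a given stage, let $Q$ consist of the used vertices of $S$, together with all of $R$ if $p=l$. Then $|Q|\le2m$. Let $Q'$ consist of $Q$ and the vertices of $S$ with more than $m/10$ neighbours in $Q$, so that $|Q'|\le22m$. Peel $Z\setminus Q'$ to a set $Z'$ in which all degrees are at least $m/40$. Suppose that $b$ vertices are removed. Each has at least $3m/40$ neighbours that lie in $Q'$ or were removed earlier. Hence $3bm/40\le m|Q'|+bm/40$, which gives $b\le20|Q'|$ and $|Z\setminus Z'|\le462m$.

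It follows that at most $462\cdot40p=18480p$ vertices of $R$ have fewer than $m/40$ neighbours in $Z'$. At most $2p$ vertices of $R$ have been used, since for $p=l$ only the roots of components are placed in $R$. So we can map the root of the next component to an unused vertex of $R$ with at least $m/40$ neighbours in $Z'$. Embed the children of this root, and the rest of the skeleton of the component, in $Z'$. This involves at most $m/50+o(m)$ vertices. Each vertex of $Z'$ has more than $m/2$ neighbours in $S\setminus Q$, so the remaining pendant vertices of the component fit there. Thus $T$ embeds, a contradiction.
\end{proof}

\begin{lem}\label{lem:split}
Every $w\in L$ has $O(m)$ neighbours in $Z$. Moreover, $E(L,S)=F_0\cup F_1$, where every $w\in L$ lies in $O(l)$ edges of $F_0$ and every $v\in S$ lies in $O(\varphi(v)/\kappa)$ edges of $F_1$.
\end{lem}

\begin{proof}
The first assertion is Lemma~\ref{lem:spread} with $N_v=N(v)\cap Z$ and $p=m$.

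For $v\in S\setminus Z$, use the orientation of Lemma~\ref{lem:orient}. Put the edges leaving $v$ in $F_1$ and those entering $v$ in $F_0$. This is as required, since $l\le100\varphi(v)/\kappa$.

Now let $v\in Z$ have a neighbour in $L$, so that $\varphi(v)\ge1$. For $u\in Z$, let $D(u)$ be the least member of $\{1,2,4,\dots\}$ that is at least $\varphi(u)$. Let $I(v)$ be the set of powers of two $D\le D(v)$ with $v\in S_D$. For each $D$, fix an orientation as in Lemma~\ref{lem:save}. Put $wv$ in $F_1$ if it leaves $v$ in the orientation for some $D\in I(v)$, and in $F_0$ otherwise. By summing a geometric series, $v$ lies in at most $64\varphi(v)l/m$ edges of $F_1$.

Fix $w\in L$ and let $R=\{v\in Z:wv\in F_0\}$. For each $D$, at most $l$ vertices $v\in R$ have $D\in I(v)$. So no vertex lies in more than $l$ of the sets
\[
N_v=\{u\in N(v)\cap Z:D(u)\in I(v)\},\qquad v\in R .
\]
Each $v\in R$ has at least $m/10$ neighbours $u\in Z$ with $D(u)\le D(v)$. Those with $D(u)\notin I(v)$ all lie in a single $Z_D$ with $v\notin S_D$, so there are at most $2l$ of them. Hence $|N_v|\ge m/20$, and Lemma~\ref{lem:spread} gives $|R|=O(l)$.
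\end{proof}

\section{On the structure of $T$-free graphs with large spectral radius}\label{sec:structure}

Fix $\eps\in(0,1)$. In this section we consider a sequence of pairs $(T,G)$ for which $\lambda=\lambda(G)$ satisfies
\begin{equation}\label{eq:setting}
\lambda\ge(1+\eps)m,\qquad\lambda^2\ge l(n-l),\qquad\theta:=l/\lambda\to0 .
\end{equation}
Constants implied by $O$, $\Omega$ and $\Theta$ depend only on $\eps$. The rate of convergence in $o(\cdot)$ may also depend on the constant $\eta$ chosen below.

Let $x\ge0$ be an eigenvector for $\lambda$ with largest entry $1$. Put $\Lambda=\lambda/(1+\eps)\ge m$, and let $L$ be the set of vertices of degree at least $\Lambda$.

\begin{lem}\label{lem:weights}
We have $x(L)=O(l)$, $\|x_L\|^2=\Omega(l)$ and $n=\Theta(\lambda^2/l)$. Every vertex $u$ satisfies
\[
x_u=O(\theta)\bigl(1+d_{V\setminus L}(u)/\lambda\bigr).
\]
\end{lem}

\begin{proof}
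Since $ln\le2\lambda^2$, Lemma~\ref{lem:orient} gives $|L|=O(\lambda)$ and $\sum_{w\in L}d(w)=O(\lambda^2)$. Summing the eigenvalue equations gives $\sum_v(\lambda-d(v))x_v=0$. Therefore
\begin{equation}\label{eq:mass}
(\lambda-\Lambda)\,x(V\setminus L)\le\sum_{w\in L}d(w)x_w ,
\end{equation}
and so $x(V\setminus L)=O(\lambda)$. By the orientation in Lemma~\ref{lem:orient},
\[
\lambda x(L)=\sum_{w\in L}x(N(w))\le5l|L|+l\,x(V\setminus L)=O(l\lambda).
\]
The largest entry $y$ outside $L$ satisfies $\lambda y\le x(L)+\Lambda y$, so $y=O(\theta)$. The bound on $x_u$ now follows from the eigenvalue equation at $u$.

Since $x(V)\ge\lambda$, the left side of \eqref{eq:mass} is $\Omega(\lambda^2)$. By the orientation and the Cauchy--Schwarz inequality, the right side is at most $5l|L|+n\sqrt l\,\|x_L\|$. So $n\sqrt l\,\|x_L\|=\Omega(\lambda^2)$. Together with $n=O(\lambda^2/l)$ and $\|x_L\|^2\le x(L)=O(l)$, this gives both lower bounds.
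\end{proof}

Let $\eta>0$ be sufficiently small in terms of $\eps$. Put $X=\{w:x_w\ge\eta\}$ and $Y=V\setminus X$. By Lemma~\ref{lem:weights}, $X\subseteq L$ and $|X|=O(l/\eta)$. Since $\|x_{L\setminus X}\|^2\le\eta x(L)$, we also have $\|x_X\|^2=\Theta(l)$.

Define the levels and $M$ as in Section~\ref{sec:levels}, and let $\Gamma=\sum_{v\in Y}k(v)$. The quantities $\Gamma$ and $M$ measure how far $G$ is from containing $K_{l,n-l}$. As $\Lambda=o(|Y|)$, Lemma~\ref{lem:core}(b) gives $|X||Y|-M=l|Y|-\Gamma+o(M)$. Hence
\begin{equation}\label{eq:X}
(|X|-l)|Y|\le2M .
\end{equation}

Set
\[
\gamma=\frac\eps{10},\qquad\rho=\frac{\lambda-\delta+1}{l},\qquad\sigma=(1-3\gamma)\rho,\qquad J=\lceil\eta^{-3}\rceil,\qquad K=J^2 .
\]
Then $\rho=\Theta(1/\theta)$ and $\rho\ge(1+\eps)\kappa>\delta$. It follows that $\sigma-(1+\gamma)\kappa\ge\gamma\rho\to\infty$.

Next we round the levels. Let $t_*=\lfloor\max\{|X|-l,0\}/J\rfloor$, which is at most $l$. Let $k'(v)$ be the least member of
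\[
\{0\}\cup\bigl\{\min\{l,\lfloor(1+\gamma)^i\rfloor\}:i=0,1,\dots\bigr\}
\]
that is at least $\max\{k(v),t_*\}$. Every positive value $t$ of $k'$ satisfies $|X|\le l+Kt$. By \eqref{eq:X},
\begin{equation}\label{eq:round}
k'(v)\le(1+\gamma)(k(v)+t_*),\qquad t_*|Y|\le\frac{2M}J,\qquad\Gamma':=\sum_{v\in Y}k'(v)\le2\Gamma+\frac{4M}J .
\end{equation}
Let $Y^*=\{u\in Y:d_Y(u)\ge2\lambda\}\subseteq L$. By Lemma~\ref{lem:weights}, $x_v=O(\theta)$ for $v\in Y\setminus Y^*$.

\begin{lem}\label{lem:clean}
We have $x(Y^*)=O(\theta\Gamma'/\lambda)$. Moreover, $G[Y]$ has a spanning subgraph $H$, in which the vertices of $Y^*$ are isolated, such that:
\begin{enumerate}[(a)]
\item $d_H(u)\le\delta-1+\sigma k'(v)$ whenever $u\in N_H(v)$;
\item $k'(u)\le J$ whenever $u\in N_H(v)$ and $k'(v)=0$;
\item $q(E(Y)\setminus E(H))=O(\eta\theta\Gamma')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_+=\{v\in Y:k'(v)\ge1\}$. Then $|Y_+|\le\Gamma'$ and $Y\setminus Y_+\subseteq Y_0$. For a positive value $t$ of $k'$, let $U_t$ be the set of $u\in Y$ having more than $\delta-1+\sigma t$ neighbours $v\in Y$ with $k'(v)\le Kt$. Call an ordered pair $(u,v)$ of adjacent vertices of $Y$ \emph{bad} if $v\in Y_+$ and $u\in U_{k'(v)}$. For all $u\in Y$ and real $t\ge0$,
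\begin{equation}\label{eq:good}
|\{v\in N(u)\cap Y:\ k'(v)\le t,\ (u,v)\text{ is not bad}\}|\le\delta-1+\sigma t .
\end{equation}
To see this, take a member $v$ of this set with $k'(v)$ largest. Use the definition of $U_{k'(v)}$ if $k'(v)>0$, and Lemma~\ref{lem:zero}(a) otherwise.

By Lemma~\ref{lem:zero}(a), a vertex of $U_t$ has more than $\sigma t$ neighbours in $Y_+$. The values of $k'$ grow geometrically, so those $t$ with $u\in U_t$ have sum $O(d_{Y_+}(u)/\sigma)$. For $U\subseteq Y$, let $b(U)$ count the bad pairs $(u,v)$ with $u\in U$. Applying Lemma~\ref{lem:level} to $U\cap U_t$ and $\{v:k'(v)=t\}$, and summing over $t$, we get
\begin{equation}\label{eq:bad}
b(U)\le O(\Gamma')+o\bigl(e(U,Y_+)\bigr).
\end{equation}

By \eqref{eq:good} with $t=l$, we have $e(Y^*,Y)\le2b(Y^*)$. So \eqref{eq:bad} gives $e(Y^*,Y)=O(\Gamma')$, and the bound on $x(Y^*)$ follows from Lemma~\ref{lem:weights}.

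Next count the edges of $G[Y]$ meeting $Y_+$, each from an end $u$ with larger $k'$. By \eqref{eq:good} with $t=k'(u)$, there are at most $b(Y)+2\rho\Gamma'$ of them. Thus \eqref{eq:bad} gives $b(Y)=o(\rho\Gamma')$.

We delete edges from $G[Y]$ in four rounds.
\begin{enumerate}[1.]
\item Delete all edges meeting $Y^*$. They contribute at most $2x(L)x(Y^*)+O(\eta\theta)\,e(Y^*,Y)=O(\eta\theta\Gamma')$ to $q$.
\item Delete the $o(\rho\Gamma')$ edges that form a bad pair in some order.
\item Delete the remaining edges $uv$ with $k'(u)>J\max\{k'(v),1\}$. By \eqref{eq:good}, their number is at most
\[
\sum_{u:\,k'(u)>J}\bigl(\delta-1+\sigma k'(u)/J\bigr)\le2\rho\Gamma'/J .
\]
\item Let $U$ be the set of vertices that, in the current graph, have degree at least $\delta$ and a neighbour in $Y\setminus Y_+$. Delete all edges from $U$ to $Y\setminus Y_+$.
\end{enumerate}

We bound the number of edges deleted in round 4. By round 3, each $u\in U$ has $k'(u)\le J$, so its current neighbours lie in $Y_K$. By Lemma~\ref{lem:zero}, it has fewer than $\min\{K,\delta\}$ neighbours in $Y_0$. It therefore has at least $\max\{1,\delta-K\}\ge\delta/(K+1)$ neighbours in $Y_+$. Each vertex of $Y_+$ has fewer than $\delta$ neighbours in $Y\setminus Y_+$, so $|U\setminus Y_+|\le(K+1)\Gamma'$. Thus round 4 deletes at most $K(K+2)\Gamma'=o(\rho\Gamma')$ edges.

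Each edge deleted in rounds 2--4 contributes $O(\theta^2)$ to $q$, which proves (c). Round 3 gives (b). Round 4 gives (a) when $k'(v)=0$. If $t=k'(v)\ge1$ and $u\in N_H(v)$, then by round 3 all $H$-neighbours of $u$ have $k'\le J^2t=Kt$. As $(u,v)$ is not bad, (a) follows.
\end{proof}

We can now prove the stability inequality.

\begin{prop}\label{prop:stab}
Under \eqref{eq:setting},
\[
\lambda\le l-1+\frac{l(n-l)}{\lambda-\delta+1}-\Omega\Bigl(\frac{\Gamma+\eta^2M}{\lambda}\Bigr).
\]
\end{prop}

\begin{proof}
Write $s=\|x_X\|^2=\Theta(l)$ and $\Phi=\theta(\Gamma+\eta^2M)$. Apply \eqref{eq:ratio} to $H$ with $g=\max\{d_H,1\}$. By Lemma~\ref{lem:clean} and \eqref{eq:round},
\begin{equation}\label{eq:Y}
q(E(Y))\le\sum_{v\in Y}\bigl(\delta-1+(1-2\gamma)\rho k(v)\bigr)x_v^2+O(\eta\Phi).
\end{equation}
Here the terms involving $t_*$ arise only for $v\notin Y^*$, and they total $O(\rho t_*|Y|\theta^2)=O(\eta\Phi)$.

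For each $v\in Y$, select $l-k(v)$ of its edges to $X$. By Lemma~\ref{lem:core}(b), only $o(M)$ edges of $E(X,Y)$ are not selected. They contribute at most $o(\theta M)+2x(X)x(Y^*)=o(\Phi)$ to $q$.

Fix $v\in Y$, write $k=k(v)$, and let $\mu_v$ be the number of non-neighbours of $v$ in $X$. On each selected edge $wv$, use
\[
2x_wx_v\le a\,x_v^2+x_w^2/a,\qquad a=\rho\,\frac{l-k+2\gamma k}{l-k}.
\]
Note that $1/a\le(1-2\gamma k/l)/\rho$. So the selected edges at $v$ contribute at most
\[
\rho(l-k+2\gamma k)x_v^2+\frac1\rho\Bigl(1-\frac{2\gamma k}l\Bigr)(s-\eta^2\mu_v).
\]
This bound also holds if $k=l$, when nothing is selected. Its second term is at most $(s-2\gamma ks/l-\eta^2\mu_v/2)/\rho$. The coefficient of $x_v^2$ here and the one in \eqref{eq:Y} add up to $\delta-1+\rho l=\lambda$.

Since $\lambda\|x\|^2=q(E)$ and $q(E(X))\le(|X|-1)s$, we obtain
\[
\lambda s\le\Bigl(|X|-1+\frac{n-|X|}\rho\Bigr)s-\Omega(\Phi)+O(\eta\Phi).
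\]
By \eqref{eq:X} and $\rho\ge1$, the expression in parentheses is at most $l-1+(n-l)/\rho+o(M/\lambda)$. As $\eta$ is small, dividing by $s$ completes the proof.
\end{proof}

\section{Spectral extremal theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:formula}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that there are counterexamples with $C\to\infty$, and take $G\in\SPEX(n,T)$. By \eqref{eq:lower}, $\lambda^2\ge l(n-l)\ge(C-1)l^2$. By \eqref{eq:lower2},
\[
\lambda(\lambda-\delta+2)\ge(1+\eps)m(m-\delta)+(C-1)ml .
\]
If $\lambda<(1+\eps/4)m$, then the left side is at most $(1+\eps)m(m-\delta)+3m$, because $\delta<m/2$. This is impossible. Hence \eqref{eq:setting} holds with $\eps/4$ in place of $\eps$.

Proposition~\ref{prop:stab} gives $(\lambda-l+1)(\lambda-\delta+1)\le l(n-l)$, so $\lambda\le f(\delta-1,n)$. If equality holds, then $\Gamma=M=0$. So $X$ is complete to $Y$, $|X|=l$ by \eqref{eq:X}, and $\Delta(G[Y])\le\delta-1$ by Lemma~\ref{lem:zero}(a). The vector $y$ equal to $1$ on $X$ and $1/\rho$ on $Y$ then satisfies $A(G)y\le\lambda y$. Since $G$ is connected, equality must hold in every coordinate. So $G[X]$ is complete and $G[Y]$ is $(\delta-1)$-regular.
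\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Let $g(n)$ be the positive root of $g(g-\delta)=ln$. Then $g(n_T)=m$ and $f(\delta-1,n)\le g(n)+l$. By \eqref{eq:lower} and \eqref{eq:lower2}, $\spex(n,T)\ge\max\{m-2,\,g(n)-l-2\}$.

Let $n_1=\lceil(1+\eps)n_T+Cm\rceil$, with $C$ as in Theorem~\ref{thm:main}(ii). As $\spex(n,T)$ is nondecreasing in $n$, it is at most $g(\max\{n,n_1\})+l$. Finally, $g(n_1)\le m+l(n_1-n_T)/m\le(1+\eps)m+(C+1)l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\begin{proof}
In a sequence of counterexamples with $C\to\infty$ we have $\kappa\to\infty$, $l=o(m)$ and $n\le(1-\eps)\kappa m$. We use the notation $L,S,Z,\varphi$ of Section~\ref{sec:regular}. Let $G\in\SPEX(n,T)$, let $x\ge0$ be an eigenvector for $\lambda(G)$, and put
\[
\mathcal E=(m-2)\|x_S\|^2-q(E(S)).
\]
We shall prove that
\begin{equation}\label{eq:goal}
q(E(L,S))+q(E(L))\le\mathcal E+(1-\eps/4)m\|x_L\|^2 .
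\end{equation}
This gives $\lambda(G)\le m-2$, and equality holds by \eqref{eq:lower}. It then forces $x_L=0$. So $x$ is supported on components with maximum degree at most $m-2$ and spectral radius $m-2$, and these are $(m-2)$-regular.

By Lemma~\ref{lem:orient}, $|L|=O(m)$ and $\sum_{w\in L}d(w)=O(m^2)$. Also $\lambda(G[L])\le\sqrt{2|E(L)|}=o(m)$. Thus $q(E(L))=o(m)\|x_L\|^2$.

\emph{Step 1: a first lower bound on $\mathcal E$.} We show that
\begin{equation}\label{eq:energy}
\mathcal E\ge\frac18\sum_{v\in S}\varphi(v)x_v^2 .
\end{equation}
For each value $D$ of $\varphi$, the set $\{\varphi<D\}$ is obtained from $\{\varphi\le D\}$ by deleting the vertices with $\df\ge D$ and then peeling vertices of degree less than $m/10$. So we can order $S$ in such a way that $\varphi$ is nonincreasing, and each $v$ has $\df(v)\ge\varphi(v)$ or has fewer than $m/10$ later neighbours.

Put $a_v=\varphi(v)/(2m)$. On an edge $uv$ with $u$ earlier,
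\[
2x_ux_v\le(1+a_u)x_u^2+\frac{x_v^2}{1+a_u}\le(1+a_u)x_u^2+(1-a_v/2)x_v^2 .
\]
Sum this over $E(S)$. If $\df(v)\ge\varphi(v)$, the coefficient of $x_v^2$ is at most $m-2-\varphi(v)/2$. Otherwise it is at most
\[
\frac m{10}(1+a_v)+\Bigl(m-2-\frac m{10}\Bigr)\Bigl(1-\frac{a_v}2\Bigr)\le m-2-\frac{\varphi(v)}8 .
\]
This proves \eqref{eq:energy}.

\emph{Step 2: a second lower bound on $\mathcal E$.} Let $\beta>0$ be sufficiently small in terms of $\eps$. Put $X=\{w:d(w)\ge\beta^2\kappa m\}$. Then $X\subseteq L$ and $|X|=O(l/\beta^2)$. Define the levels on $Y=V\setminus X\supseteq S$ with $\Lambda=m$. Let $t(v)$ be $k(v)$ rounded up to a multiple of $\lceil\beta l\rceil$, or $l$ if that is smaller. Then $t(v)\le k(v)+\beta l$, and $t$ takes $O(1/\beta)$ values.

Call a pair $(u,v)$ of adjacent vertices of $S$ \emph{bad} if $d_S(u)\ge\delta+(1+\beta)\kappa t(v)$. By Lemma~\ref{lem:zero}(b), applied with $l$ in place of $t$, there are at most $ln$ bad pairs with $t(v)=0$. Every positive value of $t$ is at least $\beta l$. To these values we apply Lemma~\ref{lem:level}, with $\gamma=\beta$ and a constant $K\ge1/\beta$ such that $|X|\le K\beta l$. Altogether there are $O_\beta(ln)=O_\beta(m^2)$ bad pairs. Call $v$ \emph{poor} if it is the second entry of more than $\beta^2m$ bad pairs. There are $O_\beta(m)$ poor vertices.

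Apply \eqref{eq:ratio} to $G[S]$ with $g=\max\{d_S,\beta m\}$. We always have $c_v\le m-2$. If $v$ is not poor, then bad pairs contribute at most $\beta m$ to $c_v$, and so
\[
c_v\le\delta+(1+\beta)\kappa t(v)+2\beta m\le\delta+\kappa k(v)+5\beta m .
\]
As $m-\delta=\kappa l$, this gives $m-2-c_v\ge\kappa(l-k(v))-6\beta m$. Let $S'$ be the set of vertices of $S\setminus Z$ that are not poor. By \eqref{eq:energy}, $m\|x_{S'}\|^2\le800\mathcal E$. Hence
\begin{equation}\label{eq:fine}
\sum_{v\in S'}\kappa(l-k(v))x_v^2\le(1+4800\beta)\mathcal E .
\end{equation}

\emph{Step 3: the edges between $L$ and $S$.} Let $F$ be the set of edges between $X$ and $S'$ that are not exceptional in the sense of Lemma~\ref{lem:core}(a). We use $2x_wx_v\le ax_v^2+x_w^2/a$, for $w\in L$ and $v\in S$, with three values of $a$.

On $F$ take $a=(1-\eps/2)\kappa$. By \eqref{eq:fine} and $n\le(1-\eps)\kappa m$,
\[
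q(F)\le(1-\eps/2)(1+4800\beta)\mathcal E+(1-\eps/2)m\|x_L\|^2 .
\]
Every $w\in L$ lies in at most $\beta^2\kappa m$ edges of $E(L,S)\setminus F$. For $w\notin X$ this is the definition of $X$. For $w\in X$, each such edge is exceptional, or ends in $Z$, or ends at a poor vertex. By Lemma~\ref{lem:split} there are $O_\beta(m)=o(\kappa m)$ of these.

Let $F_0,F_1$ be as in Lemma~\ref{lem:split}. Take $a=\beta\kappa$ on $F_1\setminus F$ and $a=\beta$ on $F_0$. Using \eqref{eq:energy} and $d_L(v)\le100\varphi(v)$, we get
\[
q(F_1\setminus F)\le O(\beta)\mathcal E+\beta m\|x_L\|^2,\qquad
q(F_0)\le O(\beta)\mathcal E+O(l/\beta)\|x_L\|^2,
\]
with absolute implied constants. Since $\beta$ is small and $l=o(m)$, adding these estimates gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure} and Proposition~\ref{prop:cubic}}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
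Take a sequence of counterexamples $G\in\SPEX(n,T)$ with $C\to\infty$. As in Section~\ref{sec:upper}, \eqref{eq:setting} holds after renaming $\eps/4$ as $\eps$. We use the notation of Section~\ref{sec:structure}. Since $\lambda^2\ge l(n-l)$, the hypothesis gives $\delta=o(\lambda)$. We may assume that $l$ is bounded or tends to infinity.

If $\delta\ge2$, then $\lambda\ge f(\delta-2,n)$ gives $l(n-l)/(\lambda-\delta+1)\le\lambda-l+3$. So $\Gamma+\eta^2M=O(\lambda)$ by Proposition~\ref{prop:stab}. If $\delta=1$, the same proposition gives $\Gamma+\eta^2M=O(l\lambda)=O(\sqrt{l^3n})$. In both cases $\Gamma+M=o(n)$.

Now \eqref{eq:X} gives $|X|\le l$, and $k(v)\ge l-|X|$ gives $|X|\ge l$. The vertices of $X$ have $(1-o(1))n$ common neighbours. Hence $k(v)$ is simply the number of non-neighbours of $v$ in $X$. Also $M=\Gamma$, $t_*=0$ and $\Gamma'\le2\Gamma$. If $\Gamma=0$, we are done by Lemma~\ref{lem:zero}(a). Suppose then that $Y_+=Y\setminus Y_0$ is nonempty.

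For $w\in X$, comparison with a vertex of entry $1$ gives
\[
\lambda(1-x_w)\le x(X\cup Y_+)\le x(L)+O(\theta)|Y_+|=o(\lambda).
\]
Put $h=x(X)$ and $h_v=x(N(v)\cap X)$. Then $h=(1-o(1))l$ and $h-h_v=(1-o(1))k(v)$.

We now rewire as in \cite{CDT,DKK,FLSZ}, but at all vertices of $Y_+$ at once. Obtain $G'$ from $G$ by making $X$ the neighbourhood of every vertex of $Y_+$. This graph is $T$-free, since in a copy of $T$ the vertices of $Y_+$ could be replaced by unused vertices of $Y_0$. Let $x'$ equal $h/\lambda$ on $Y_+$ and $x$ elsewhere. Since $x^{\mathsf T}(A(G)-\lambda I)x=0$, we have
\[
x'^{\mathsf T}(A(G')-\lambda I)x'=|Y_+|\frac{h^2}\lambda-Q,\qquad
Q=\sum_{v\in Y_+}(2h_vx_v-\lambda x_v^2)+q\bigl(E(Y)\setminus E(Y_0)\bigr).
\]
It suffices to show that this is positive, for then $\lambda(G')>\lambda$.

Take $H$ from Lemma~\ref{lem:clean}. The edges outside $H$ contribute $O(\eta\theta\Gamma)$ to $Q$. Let $R$ be the set of vertices of $Y_+$ with an $H$-neighbour in $Y_0$, and let $F$ be the set of edges of $H$ meeting $R$. Note that $\delta\theta\le m/\lambda\le1-2\gamma$.

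Apply \eqref{eq:ratio} to $H[Y_+\setminus R]$. For $v\in Y_+\setminus R$, put $y=k(v)/l\ge1/l$. Then
\[
\lambda-c_v\ge(\lambda-\delta+1)\bigl(1-(1-2\gamma)y\bigr)\ge\lambda\bigl(1-(1-2\gamma)y\bigr)^2,
\qquad h_v\le h\bigl(1-(1-\gamma)y\bigr).
\]
Therefore
\begin{equation}\label{eq:notR}
2h_vx_v-(\lambda-c_v)x_v^2\le\frac{h_v^2}{\lambda-c_v}\le\frac{h^2}\lambda(1-\gamma y)\le\frac{h^2}\lambda-\frac\gamma2\theta k(v).
\end{equation}

For $v\in R$, Lemma~\ref{lem:clean} gives $d_H(v)<\delta$ and $k'(v)\le J$. In particular $|F|\le\delta|R|$. Also $2h_vx_v-\lambda x_v^2\le h_v^2/\lambda$. We claim that
\begin{equation}\label{eq:R}
\sum_{v\in R}\frac{h_v^2}\lambda+q(F)\le\sum_{v\in R}\Bigl(\frac{h^2}\lambda-\frac\gamma2\theta k(v)\Bigr)+O(\eta\theta\Gamma).
\end{equation}
If $l$ is bounded, this follows from $q(F)=O(\delta\theta^2|R|)=o(\theta|R|)$ and $h^2-h_v^2\ge(1-o(1))lk(v)$.

Suppose that $l\to\infty$. Then $h^2-h_v^2\ge(2-o(1))lk(v)$ for $v\in R$. Each end $u$ of an edge of $F$ has $d_H(u)\le\delta+\sigma J=o(\lambda)$. Let $b_u$ be the sum of $x$ over the vertices joined to $u$ by edges of $E(Y)\setminus E(H)$. The eigenvalue equation gives $x_u\le(1+o(1))\theta+b_u/\lambda$, and hence $x_u^2\le(1+o(1))\theta^2+2x_ub_u/\lambda$. Thus
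\[
q(F)\le\sum_{uv\in F}(x_u^2+x_v^2)\le(2+o(1))\delta\theta^2|R|+2\sum_ux_ub_u\le(2-3\gamma)\theta|R|+O(\eta\theta\Gamma),
\]
and \eqref{eq:R} follows again.

By \eqref{eq:notR} and \eqref{eq:R}, $|Y_+|h^2/\lambda-Q\ge(\gamma/2-O(\eta))\theta\Gamma>0$. This contradicts the extremality of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Start with the path $b_0a_1b_1\cdots a_{l-1}b_{l-1}$. Attach two leaves to $b_0$ and $m-2l-1$ leaves to $a_1$. The resulting tree $T$ lies in $\mathcal T^1_{m,l+1}$. It has a matching of size $l$, so $S_{n,l-1}$ is $T$-free.

The vertex cover $\{b_0,a_1,\dots,a_{l-1}\}$ spans exactly one edge. So adding an edge to the side of size $l$ in $K_{l,n-l}$ creates a copy of $T$. Adding an edge to the other side also creates one, since $\delta=1$. Thus the only $T$-free graph on $n$ vertices containing $K_{l,n-l}$ is $K_{l,n-l}$ itself. For $n\le(l-2)^3$,
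\[
\sqrt{l(n-l)}\le\sqrt{(l-1)(n-l)}+\frac12\sqrt{\frac{n-l}{l-1}}\le\sqrt{(l-1)(n-l)}+\frac{l-2}2<\lambda(S_{n,l-1}).
\]
So $K_{l,n-l}$ is not extremal.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BDT} J. Byrne, D. N. Desai and M. Tait, A general theorem in spectral extremal graph theory, arXiv:2401.07266.
\bibitem{CLLYZ} M.-Z. Chen, S. Li, Z.-M. Li, Y. Yu and X.-D. Zhang, An $A_\alpha$-spectral Erd\H{o}s--S\'os theorem, \emph{Electron. J. Combin.} 30(3) (2023), P3.34.
\bibitem{CDT} S. Cioab\u a, D. N. Desai and M. Tait, A spectral Erd\H{o}s--S\'os theorem, \emph{SIAM J. Discrete Math.} 37 (2023), 2228--2239.
\bibitem{DKK} D. N. Desai, H. Kaul and B. Kudarzi, A spectral Tur\'an problem for a fixed tree, arXiv:2505.14908.
\bibitem{FLSZ} L. Fang, H. Lin, J. Shu and Z. Zhang, Spectral extremal results on trees, \emph{Electron. J. Combin.} 31(2) (2024), P2.34.
\bibitem{FMS} O. Favaron, M. Mah\'eo and J.-F. Sacl\'e, Some eigenvalue properties in graphs (conjectures of Graffiti II), \emph{Discrete Math.} 111 (1993), 197--220.
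\bibitem{KLSWZ} P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.
\bibitem{N} V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, \emph{Linear Algebra Appl.} 432 (2010), 2243--2256.
\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893.
\end{thebibliography}

\end{document}
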